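\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\overline{R}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}
\title{Quantum invariants of knotoids via tangent angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ug\"umc\"u and Kauffman assign a matrix of partition functions to a Morse knotoid diagram, starting from a solution of the Yang-Baxter equation and matrices for the cups and caps. In this paper, we give a short direct proof that this matrix is invariant under regular isotopy that keeps the tangent directions at the endpoints. The cups and caps telescope. What remains depends only on the Gauss code and on one integer at each crossing, and a planar isotopy cannot change these integers. We use no theorem on generating moves for Morse diagrams and no general position argument. The proof works over any commutative ring, and applies to multi-knotoids and to oriented models.
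\end{abstract}
\maketitle

\section{Introduction}

A \textit{knotoid diagram} is a knot diagram with two loose ends, which may lie in any regions of the diagram \cite{Tu}. Once a vertical direction is chosen, it can be read as a history of particles that are created at \textit{cups}, interact at \textit{crossings} and disappear at \textit{caps}. Giving each event a matrix and summing over the states of the particles produces an amplitude, the \textit{partition function}. The main theorem of G\"ug\"umc\"u and Kauffman \cite[Theorem 4]{GK} says that this amplitude is invariant under \textit{Morse isotopy} when the matrices satisfy the Yang-Baxter equation and a few further identities. Their quantum models for the bracket and other polynomials are built on this result.

Morse isotopy is described in \cite{GK} in two ways: by a list of moves, and as regular isotopy in which the endpoints may not rotate. Invariance under the listed moves is a matter of inspection, since the hypotheses are transcriptions of these moves. The topological work lies in showing that the list accounts for every regular isotopy, and for this \cite[Proposition 1]{GK} refers to Yetter's argument for tangles; see \cite{Yet,FY,Tu1}. Such an argument puts a whole isotopy in general position with respect to the height function, lists the accidents that can occur, and reduces each position of each Reidemeister move to the chosen moves. Recent treatments by rotational diagrams \cite{BV,BH} also pass through a generating set of moves.

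We prove the theorem for the geometric relation, which contains all the listed moves, and we bypass that work. Let $\theta$ be the real-valued angle of the tangent vector along the diagram. The product of the cup and cap matrices along an arc depends only on the values of $\theta$ at its ends, so these matrices can be absorbed into the crossings. The slide identities then say that the weight of a crossing depends only on the integer $\lfloor(\beta-\alpha)/\pi\rfloor$, where $\alpha$ and $\beta$ are the angles of its two strands. Since the strands are transversal, this integer is constant in every planar isotopy.

The ingredients have a history. The use of the tangent angle in place of a height function goes back to Jones \cite{Jo}, whose vertex models weight the turning of an edge by a scalar depending on its label. Absorbing cups and caps into crossings is a matrix form of the \textit{bead sliding} of Kauffman and Radford \cite{KR1,KR2}, the work closest to ours. They also observe that the two beads of a crossing come to differ by the operators met along the loop at that crossing. Formulas in terms of Gauss diagrams with rotation data appear in \cite{LR,Be}, and Reshetikhin-Turaev invariants of knotoids with fixed endpoint directions in \cite{Mo,MV}. Our contribution is to use a formula of this kind as the proof of invariance, for arbitrary cup and cap matrices.

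The paper is organized as follows. In Section \ref{sec:morse} we recall Morse knotoids and introduce angle functions. In Section \ref{sec:quantum} we state and prove the theorem, and apply the formula to the bracket model. There we also give a short proof of the classification of open-ended state components \cite[Theorem 2]{GK}. In Section \ref{sec:oriented} we treat multi-knotoids and oriented models, and in Section \ref{sec:problems} we pose two questions.

\section{Morse knotoids}\label{sec:morse}

\begin{definition}[\cite{Tu,GK}]
A \textit{knotoid diagram} is a smooth immersion $K:[0,1]\to\mathbb{R}^2$ whose only multiple points are finitely many transversal double points, each with over/under information and away from the endpoints. It is oriented from its \textit{leg} $K(0)$ to its \textit{head} $K(1)$. It is a \textit{Morse knotoid diagram} if it is vertical near its endpoints, and its tangent is horizontal only at finitely many local minima (\textit{cups}) and maxima (\textit{caps}), none of which is at a crossing.
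\end{definition}

In \cite{GK} the cups, caps, crossings and endpoints are also required to have distinct heights. We will not need this.

\subsection{Isotopy of knotoid diagrams}

A \textit{planar isotopy} is a smooth isotopy of the plane starting at the identity. Two diagrams differ by a \textit{Reidemeister move} of type II or III if some planar isotopy carries them to diagrams that agree outside a rectangle free of endpoints, and inside it are the two sides of one of the braid relations
\[
\sigma_1^{e}\sigma_1^{-e}=1,\qquad
\sigma_1^{e}\sigma_2^{f}\sigma_1^{g}=\sigma_2^{g}\sigma_1^{f}\sigma_2^{e}.
\]
Here $e,f,g\in\{\pm1\}$ and $(e,f,g)\neq\pm(1,-1,1)$. As usual, the strands of a braid are nowhere horizontal, and enter and leave the rectangle vertically. They may be oriented in any way. These are all the versions of the two moves.

\begin{definition}
\textit{Regular isotopy} is generated by planar isotopies and Reidemeister moves of types II and III. \textit{Morse isotopy} is generated by the same Reidemeister moves and by those planar isotopies during which the tangent directions at the endpoints stay fixed.
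\end{definition}

The intermediate diagrams need not be Morse diagrams. The min-max moves, slide moves, vertical Reidemeister moves and vertical and horizontal shifts of \cite{GK} are all Morse isotopies in this sense.

\subsection{Angle functions}

An \textit{angle function} of $K$ is a continuous function $\theta:[0,1]\to\mathbb{R}$ such that $K'(s)$ is a positive multiple of $(\cos\theta(s),\sin\theta(s))$. It is unique up to adding a multiple of $2\pi$. The \textit{rotation number} of $K$ is $\rot(K)=(\theta(1)-\theta(0))/2\pi$.

\begin{definition}
Let $\alpha$ and $\beta$ be the values of $\theta$ on the overstrand and on the understrand at a crossing $c$. The \textit{winding} of $c$ is the integer
\[
m(c)=\lfloor(\beta-\alpha)/\pi\rfloor .
\]
It does not depend on the choice of $\theta$.
\end{definition}

\begin{lemma}\label{lem:angle}
A planar isotopy preserves the winding of every crossing. Morse isotopic diagrams have angle functions with the same values $\theta(0)$ and $\theta(1)$.
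\end{lemma}

\begin{proof}
In a planar isotopy we can carry $\theta$ along continuously. By transversality, $\beta-\alpha$ never lies in $\pi\mathbb{Z}$, so $m(c)$ is constant. If the endpoint directions are fixed, then $\theta(0)$ and $\theta(1)$ are constant too.

In the rectangle of a Reidemeister move, every strand has total turning zero. So the two diagrams have angle functions that agree outside the rectangle. By continuity they still agree at the endpoints when the planar isotopy is undone.
\end{proof}

\section{Quantum invariants of Morse knotoids}\label{sec:quantum}

\subsection{The partition function}

Let $\mathbf{k}$ be a commutative ring and $\mathcal{I}=\{1,\dots,n\}$. Cut a Morse knotoid diagram $K$ at its cups, caps and crossings, and label the pieces by elements of $\mathcal{I}$. We assign weights in $\mathbf{k}$ as follows.

A cap with left label $a$ and right label $b$ has weight $M_{ab}$, and a cup with these labels has weight $M^{ab}$. Consider a crossing with upper labels $a,b$ and lower labels $c,d$, both read from left to right. It has weight $R^{ab}_{cd}$ if its overstrand joins $c$ to $b$, and $\Rb^{ab}_{cd}$ otherwise.

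\begin{definition}[\cite{GK}]
The \textit{partition function matrix} $Z(K)$ is the $n\times n$ matrix whose $(a,b)$ entry is the sum of the products of the weights, over all labelings with $a$ at the leg and $b$ at the head.
\end{definition}

The hypotheses on the weights are the following.
\begin{enumerate}
\item[(A)] The matrices $M=[M_{ab}]$ and $[M^{ab}]$ are inverse to each other.
\item[(B)] The \textit{slide identities} hold:
\[
\sum_i M_{ai}R^{ib}_{cd}=\sum_i \Rb^{bi}_{ac}M_{id},
\qquad
\sum_i R^{ab}_{ci}M^{id}=\sum_i M^{ai}\Rb^{bd}_{ic},
\]
together with those obtained by exchanging $R$ and $\Rb$.
\item[(C)] $R$ and $\Rb$ are inverse to each other and satisfy the Yang-Baxter equation. Equivalently, $\sigma_1\mapsto R\otimes 1$, $\sigma_2\mapsto 1\otimes R$ is a representation of the three-strand braid group, and $\Rb=R^{-1}$.
\end{enumerate}
Condition (B) says that a strand passing over or under one side of a cap or a cup may be slid to the other side. The identities for cups follow from those for caps by (A).

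\begin{theorem}[{\cite[Theorem 4]{GK}}]\label{thm:main}
Assume \textup{(A)}, \textup{(B)} and \textup{(C)}. If $K$ and $L$ are Morse isotopic Morse knotoid diagrams, then $Z(K)=Z(L)$.
\end{theorem}

\subsection{Removing the cups and caps}

We read all weights along the orientation. A cup or a cap then gives a matrix whose row is the label before it and whose column is the label after it. For $j\in\mathbb{Z}$, put
\[
C_j=M^{-1}\quad (j\text{ even}),\qquad C_j=M^{T}\quad (j\text{ odd}).
\]
Cups and caps occur exactly where $\theta$ passes through a multiple $j\pi$ of $\pi$. If $\theta$ is increasing there, we have a cup traversed to the right ($j$ even) or a cap traversed to the left ($j$ odd), and the matrix is $C_j$. If $\theta$ is decreasing, we have a cap traversed to the right or a cup traversed to the left, and by (A) the matrix is $C_j^{-1}$.

Define a locally constant function $P:\mathbb{R}\setminus\pi\mathbb{Z}\to GL_n(\mathbf{k})$ by
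\begin{equation}\label{eq:P}
P=1\ \text{ on }(0,\pi),\qquad P(j\pi+\varepsilon)=P(j\pi-\varepsilon)\,C_j\quad(0<\varepsilon<\pi).
\end{equation}
The product along an arc now telescopes. If $\theta$ goes from $\varphi$ to $\psi$ along the arc, then
\begin{equation}\label{eq:tel}
\text{the product of its cup and cap matrices is } P(\varphi)^{-1}P(\psi).
\end{equation}

A crossing gives an element of $\Mat_n(\mathbf{k})\otimes\Mat_n(\mathbf{k})$ in the same manner. Suppose that $\alpha$, $\beta$ and $\beta-\alpha$ lie outside $\pi\mathbb{Z}$, and draw a crossing whose overstrand has angle $\alpha$ and whose understrand has angle $\beta$. Let $X(\alpha,\beta)$ be the tensor in which the coefficient of $E_{ab}\otimes E_{cd}$ is the weight of this crossing when the overstrand goes from label $a$ to label $b$, and the understrand from $c$ to $d$. Here the $E_{ab}$ are the matrix units. The function $X$ is locally constant, and hence so is
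\begin{equation}\label{eq:Y}
Y(\alpha,\beta)=\bigl(P(\alpha)\otimes P(\beta)\bigr)\,X(\alpha,\beta)\,\bigl(P(\alpha)\otimes P(\beta)\bigr)^{-1}.
\end{equation}

\begin{lemma}\label{lem:Y}
The tensor $Y(\alpha,\beta)$ depends only on $m=\lfloor(\beta-\alpha)/\pi\rfloor$.
\end{lemma}

\begin{proof}
The strip $m\pi<\beta-\alpha<(m+1)\pi$ is convex, and no two of the lines $\alpha=j\pi$, $\beta=j\pi$ meet inside it. So it suffices to compare the values of $Y$ on the two sides of one such line.

Take an overstrand whose angle increases through $j\pi$ at a cup or a cap. Let an understrand of angle $\beta\notin\pi\mathbb{Z}$ cross it, either just before or just after the extremum. These two pictures are the two sides of a slide move, so (B) reads
\[
X(j\pi-\varepsilon,\beta)\,(C_j\otimes1)=(C_j\otimes1)\,X(j\pi+\varepsilon,\beta)
\]
for small $\varepsilon>0$. By \eqref{eq:P}, this is the equation $Y(j\pi-\varepsilon,\beta)=Y(j\pi+\varepsilon,\beta)$. For a line $\beta=j\pi$, put the extremum on the understrand and use $1\otimes C_j$.
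\end{proof}

We write $Y_m$ for this common value. The next definition makes no reference to a vertical direction.

\begin{definition}\label{def:W}
Let $K$ be any knotoid diagram. Write each $Y_m$ as a finite sum of terms $y\otimes y'$. At each crossing $c$, choose a term of $Y_{m(c)}$, and place $y$ on the overstrand and $y'$ on the understrand. Multiply these matrices in the order in which they are met from the leg to the head. The matrix $W(K)$ is the sum of these products over all choices of terms.
\end{definition}

By multilinearity, $W(K)$ does not depend on how the $Y_m$ are written as sums.

\begin{proposition}\label{prop:formula}
If $K$ is a Morse knotoid diagram with angle function $\theta$, then
\begin{equation}\label{eq:formula}
Z(K)=P(\theta(0))^{-1}\,W(K)\,P(\theta(1)).
\end{equation}
\end{proposition}

\begin{proof}
Expand the tensor $X$ of each crossing as a sum of pure tensors, and choose one term at each crossing. Let $x_1,\dots,x_N$ be the matrices so placed along $K$, and let $P_1,\dots,P_N$ be the values of $P(\theta)$ at their positions. Summing over the labels is matrix multiplication along $K$. By \eqref{eq:tel}, our choice therefore contributes to $Z(K)$ the matrix
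\[
P(\theta(0))^{-1}\,(P_1x_1P_1^{-1})\cdots(P_Nx_NP_N^{-1})\,P(\theta(1)).
\]
By \eqref{eq:Y} and Lemma \ref{lem:Y}, these conjugations turn the tensor $X$ of each crossing $c$ into $Y_{m(c)}$. Summing over all choices gives \eqref{eq:formula}.
\end{proof}

\subsection{Invariance}

\begin{proposition}\label{prop:W}
The matrix $W(K)$ is invariant under regular isotopy.
\end{proposition}

\begin{proof}
A planar isotopy preserves the order of the overpasses and underpasses along $K$, and by Lemma \ref{lem:angle} it preserves the windings. So it preserves $W$.

It follows that we may assume a Reidemeister move to take place in its rectangle. Choose angle functions that agree outside the rectangle, as in Lemma \ref{lem:angle}. The crossings outside then have the same windings in both diagrams. Inside, no strand is ever horizontal, so $P(\theta)$ is a constant $Q_i$ along the $i$-th strand, and $Q_i$ is the same for both diagrams. By \eqref{eq:Y}, the contribution of the rectangle to $W$ is
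\[
\Bigl(\bigotimes_i Q_i\Bigr)\,T\,\Bigl(\bigotimes_i Q_i\Bigr)^{-1},
\]
where $T$ has one tensor factor for each strand and is obtained by multiplying the tensors $X$ along the strands. The coefficients of $T$ are the entries of the product of $R$ and $\Rb$ matrices given by the braid word. By (C), they are the same for both diagrams.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:angle}, we can choose angle functions of $K$ and $L$ with the same values at $0$ and at $1$. By Proposition \ref{prop:W}, $W(K)=W(L)$. Now apply \eqref{eq:formula}.
\end{proof}

The formula also tells us what happens when the endpoints rotate. Put $G=M^TM^{-1}$. Then
\begin{equation}\label{eq:G}
P(\varphi+2\pi)=G\,P(\varphi),
\end{equation}
since the two sides agree on $(0,\pi)$ and obey the same recursion \eqref{eq:P}. Following \cite{GK}, call a Morse diagram \textit{standard} if both endpoint tangents point up.

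\begin{corollary}\label{cor:free}
For standard diagrams $K$, the matrix $Z(K)\,G^{-\rot(K)}$ is invariant under all regular isotopies, including those that rotate the endpoints.
\end{corollary}

\begin{proof}
Take $\theta(0)=\pi/2$. By \eqref{eq:formula} and \eqref{eq:G}, this matrix is $W(K)$.
\end{proof}

\begin{remark}
The factor $G^{-\rot(K)}$ cannot be dropped. A vertical segment and a standard spiral with one counterclockwise turn are planar isotopic, and their partition function matrices are $1$ and $G$. So the restriction on the endpoints is essential in Theorem \ref{thm:main}, and it must be understood in \cite[Proposition 1]{GK} as well. This obstruction is discussed in \cite{Mo}.
\end{remark}

\subsection{The bracket partition function}

The bracket model of \cite{GK} has
\[
M=M^{-1}=\begin{bmatrix}0&iA\\-iA^{-1}&0\end{bmatrix},\qquad
R^{ab}_{cd}=A\,\delta^a_c\delta^b_d+A^{-1}M^{ab}M_{cd},
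\]
so that $G=\operatorname{diag}(-A^{-2},-A^{2})$.

\begin{example}
Let $K$ be the standard diagram of a single curl that passes first over its crossing, at angle $\pi/4$, turns clockwise, and passes under at angle $3\pi/4-2\pi$. Then $\rot(K)=-1$ and the winding is $-2$. We have
\[
Y_{-2}=\sum R^{ab}_{cd}\,E_{cb}\otimes G^{-1}E_{da}G .
\]
Hence
\[
Z(K)=W(K)\,G^{-1}=\sum R^{ab}_{cd}\,(G^{-1})_{bd}\,E_{ca}
=\bigl(A\tr G^{-1}+A^{-1}\bigr)1=-A^3\cdot 1,
\]
which is the familiar value.
\end{example}

\subsubsection{Open-ended state components}
Each state of the bracket contains one crossingless arc $\lambda$. By \eqref{eq:tel}, its value is $P(\theta(0))^{-1}P(\theta(1))$, which is $G^{\rot(\lambda)}$ when $\lambda$ is standard. In \cite{GK} these values are found by first classifying the arcs. We do not need the classification, but it too has a short proof, in which the telescoping is carried out on the diagram.

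\begin{proposition}[{\cite[Theorem 2]{GK}}]
Two crossingless Morse knotoid diagrams with the same endpoint directions are Morse isotopic if and only if their rotation numbers are equal. In that case they are related by shifts and min-max moves alone.
\end{proposition}

\begin{proof}
Necessity follows from Lemma \ref{lem:angle}. For the converse we define arcs $S_r$, $r\in\mathbb{Z}$, entered either upwards or downwards and ending at the head. The arc $S_0$ is a vertical segment. For $r>0$, the arc $S_r$ is a counterclockwise half-turn followed by a much smaller copy of $S_{r-1}$. The arc $S_{-r}$ is the mirror image of $S_r$.

Suppose that a diagram ends in a copy of $S_r$, lying in a small box that meets the rest of the diagram only in the entering strand. This holds at the outset with $r=0$. Shrink the box and pull it back along that strand until it is next to the preceding extremum. This only shifts critical points past one another in height. Let $e=1$ if that extremum turns counterclockwise, and $e=-1$ otherwise.

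If $er\geq0$, the extremum and the box together form $S_{r+e}$. If $er<0$, the extremum and the first half-turn of $S_r$ form a zigzag. Shift the smaller copy of $S_{r+e}$ clear of the zigzag, and cancel the zigzag by a min-max move. In either case the diagram now ends in a small copy of $S_{r+e}$, and has one extremum fewer outside the box.

When no extremum is left outside, the diagram is a vertical segment followed by $S_r$, where $r=\sum e$ is twice the rotation number. This form is determined by the rotation number and the direction at the leg.
\end{proof}

\section{Multi-knotoids and oriented quantum invariants}\label{sec:oriented}

\subsection{Multi-knotoids}

A \textit{multi-knotoid diagram} has closed components in addition to the open one. The definitions of $Z$ and of Morse isotopy are unchanged.

\begin{theorem}\label{thm:multi}
Theorem \ref{thm:main} holds for Morse multi-knotoid diagrams.
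\end{theorem}

\begin{proof}
Orient each closed component, cut it at a base point away from the crossings, and choose an angle function on the resulting arc. This defines the windings. Suppose that the angle increases by $2\pi r$ along a closed component. In Definition \ref{def:W}, let this component contribute the scalar $\tr(y_1\cdots y_NG^r)$, where $y_1,\dots,y_N$ are the matrices met from its base point on.

If the base point is not an extremum and has angle $\varphi$, then \eqref{eq:G} gives
\[
\tr\bigl(P(\varphi)^{-1}y_1\cdots y_N\,P(\varphi+2\pi r)\bigr)=\tr(y_1\cdots y_NG^r).
\]
So the proof of \eqref{eq:formula} goes through, for all such choices.

Now slide the base point forward past $y_1$, carrying the angle function along. The angle at that passage increases by $2\pi r$. Since $X$ is $2\pi$-periodic in each variable, \eqref{eq:Y} and \eqref{eq:G} show that $y_1$ is replaced by $G^ry_1G^{-r}$. The trace becomes $\tr(y_2\cdots y_NG^ry_1)$, which has the same value. Thus base points can be slid freely without changing $W$. We carry them and the angle functions along each planar isotopy, during which $r$ is constant, and slide them out of the rectangle before each Reidemeister move. The proofs of Proposition \ref{prop:W} and Theorem \ref{thm:main} then apply.
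\end{proof}

\subsection{Oriented models}

In an \textit{oriented model}, as in \cite[Section 5]{GK}, the weights of cups, caps and crossings may depend on the orientations of the strands.

\begin{theorem}
If the weights of an oriented model satisfy the min-max, slide and braid identities for all orientations of the strands, then $Z$ is a Morse isotopy invariant of oriented Morse multi-knotoid diagrams.
\end{theorem}

\begin{proof}
Let $C_j$ be the matrix of a cup traversed to the right for even $j$, and of a cap traversed to the left for odd $j$. Put $G=C_1C_2$. The min-max identities say that the other two extrema have the inverse matrices, so \eqref{eq:tel} and \eqref{eq:G} hold. Beyond this, the proofs above use only the slide identities, in Lemma \ref{lem:Y}, and the braid identities, in Proposition \ref{prop:W}.
\end{proof}

\section{Further Problems}\label{sec:problems}
\begin{itemize}
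\item Weights indexed by windings: Definition \ref{def:W} makes sense for any sequence of tensors $(Y_m)_{m\in\mathbb{Z}}$, and always gives an invariant of planar isotopy. Are there sequences that give regular isotopy invariants of knotoids which no oriented model gives?

\item Categorification: Can the windings serve as gradings in a homology theory for planar knotoids that categorifies $W$, so that invariance under planar isotopy again holds by construction?
\end{itemize}

\end{document}
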